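\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\E}{\mathcal E}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Dixmier averaging]{On exact Dixmier averaging in simple $C^*$-algebras and over subfactors of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L10, 46L37}
\keywords{Dixmier's averaging theorem, simple $C^*$-algebras, commutators, paving, subfactors}

\begin{abstract}
Let $A$ be a simple unital $C^*$-algebra with a tracial state and let $x_1,\dots,x_n\in A$. We prove that there are unitaries $u_1,\dots,u_k\in A$ with $\sum_i u_ix_ju_i^*=0$ for all $j$ if and only if every $x_j$ is a finite sum of commutators. No assumption on projections or comparison is made. If $A$ has no tracial state, every finite set can be averaged exactly to scalars. As an application, we show that for simple $C^*$-algebras the uniform Dixmier property implies exact averaging. This covers the Jiang--Su algebra and the reduced $C^*$-algebras of all Powers groups. We also prove that Popa's paving theorem holds with no error: if $N\subset M$ are ${\rm II}_1$ factors with finite index and $x_1,\dots,x_n\in M$, then there is a finite partition of unity $(p_i)$ in $N$ with $p_ix_jp_i=E_{N'\cap M}(x_j)p_i$ for all $i,j$.
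\end{abstract}

\maketitle

\section{Introduction}

When does Dixmier's averaging process reach its limit in finitely many steps? Dixmier \cite{Dix} proved that in a von Neumann algebra the norm closed convex hull of every unitary orbit meets the center. Haagerup and Zsid\'o \cite{HZ} showed that a simple unital $C^*$-algebra has this property precisely when it has at most one tracial state. Their theorem was extended to general unital $C^*$-algebras in \cite{Oz,NRS,ART}, and Popa \cite{P1,P2} proved a relative version for subfactors of finite index. All of these are statements about the closure of a convex hull.

Cao, Fang and Yao \cite{CFY} discovered that in a ${\rm II}_1$ factor the closure is unnecessary: any finite set can be averaged exactly to its traces by finitely many unitaries. They deduced this from their characterization of finite sums of projections, which gives, for one self-adjoint element, a finite partition of unity on which its compressions equal its trace. Wen, Fang and Yao \cite{WFY} obtained such a partition for finitely many elements at once. Both proofs depend on a large supply of projections. So do the hypotheses of the recent single commutator theorems of Cui and Ma \cite{CM}. To our knowledge, exact averaging has not been established for any infinite dimensional simple $C^*$-algebra without nontrivial projections.

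For a unital $C^*$-algebra $A$ and $x=(x_1,\dots,x_n)\in A^n$, put
\[
\Av(x)=\Big\{\frac1k\sum_{i=1}^k u_ixu_i^*:\ k\geq1,\ u_1,\dots,u_k\in A\text{ unitary}\Big\},
\]
where the same unitaries act on all coordinates. Let $[A,A]$ be the linear span of the commutators. No closure is taken in either definition. Since $\Av(x)\subset x+[A,A]^n$, there is an algebraic obstruction to averaging $x$ exactly to zero. We show that in a simple tracial $C^*$-algebra there is no other. Matrix algebras are classical, and we leave them aside.

\begin{thm}[Main Theorem]\label{main}
Let $A$ be an infinite dimensional simple unital $C^*$-algebra and let $x\in A^n$.
\begin{enumerate}
\item If $A$ has a tracial state, then $0\in\Av(x)$ if and only if $x\in[A,A]^n$.
\item If $A$ has no tracial state, then $\Av(x)$ contains a tuple of scalars.
\item If $1,x_1,\dots,x_n$ are self-adjoint and linearly independent, then there are $z\in\Av(x)$ and $\rho>0$ such that $z+h\in\Av(x)$ for every self-adjoint $h\in[A,A]^n$ with $\|h\|<\rho$.
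\end{enumerate}
\end{thm}

Part (3) is the heart of the matter. It says that $\Av(x)$ has interior points in the coset $x+[A,A]^n$ of self-adjoint tuples, and this turns approximate averaging into exact averaging.

The obstruction does occur. Robert \cite{Ro} constructed a simple unital $C^*$-algebra with a unique tracial state $\tau$ in which, for every $m$, the sums of $m$ commutators are not dense in $\ker\tau$. By Baire's theorem, $[A,A]\ne\ker\tau$ in his example. Our second result removes the obstruction whenever the number of unitaries needed for \emph{approximate} averaging depends only on the tolerance. This is the uniform Dixmier property of Archbold, Robert and Tikuisis \cite{ART}.

\begin{thm}\label{uniform}
Let $A$ be an infinite dimensional simple unital $C^*$-algebra with a tracial state $\tau$. Consider the following conditions.
\begin{enumerate}
\item $A$ has the uniform Dixmier property;
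\item $\ker\tau=[A,A]$;
\item $\tau(x)1\in\Av(x)$ for every finite tuple $x$;
\item $sy+(1-s)\tau(x)1\in\Av(x)$ for every finite tuple $x$, every $y$ in the norm closure of $\Av(x)$, and $0\leq s<1$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)$.
\end{thm}

By \cite{ART}, condition (1) holds for ${\rm II}_1$ factors and for the reduced $C^*$-algebras of Powers groups, such as the nonabelian free groups. It also holds for every simple unital $C^*$-algebra with a unique tracial state and finite radius of comparison-by-traces, such as the Jiang--Su algebra. Condition (2) was known under regularity assumptions; see Fack \cite{Fa} and Ng and Robert \cite{NR}. Condition (4) determines, up to its boundary, the majorization relation introduced in Section 4 of \cite{CFY}. We do not know whether (2) implies (1).

Our third result extends the partition theorems of \cite{CFY,WFY}, which are the case $N=M$, to all subfactors of finite index. Its proof does not use them.

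\begin{thm}\label{subfactor}
Let $N\subset M$ be ${\rm II}_1$ factors with $[M:N]<\infty$, let $E$ be the trace preserving conditional expectation onto $N'\cap M$, and let $x_1,\dots,x_n\in M$. Then
\begin{enumerate}
\item there are projections $p_1,\dots,p_k\in N$ with sum $1$ such that $p_ix_jp_i=E(x_j)p_i$ for all $i,j$;
\item there is a unitary $u\in N$ with $u^k=1$ and $\frac1k\sum_{i=1}^{k}u^ix_ju^{-i}=E(x_j)$ for all $j$;
\item there are $a=a^*\in N$ and $y_j\in M$ with $x_j=E(x_j)+[a,y_j]$ for all $j$.
\end{enumerate}
\end{thm}

For separable factors the index hypothesis is necessary, since even the approximate form of (2) forces finite index \cite[Corollary 4.1]{P1}. The closest earlier work is that of Bakshi and Bhat \cite{BB}. To construct two-sided bases for extremal subfactors, they apply Popa's approximate averaging and then remove the error by a correction lemma for bases. Part (2), applied to the basic construction, shows that the error can be avoided altogether.

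Section 2 contains preliminary lemmas. Theorem \ref{main} is proved in Section 3 and Theorem \ref{uniform} in Section 4. Section 5, which can be read independently, contains the proof of Theorem \ref{subfactor}.

\emph{Notation}. Operations on tuples are performed coordinatewise, and $\|x\|=\max_j\|x_j\|$. The tuple with $a$ in place $j$ and zeros elsewhere is $\iota_j(a)$. The self-adjoint part of $X$ is $X_\sa$. For $f\geq0$ we write $\her(f)=\overline{fAf}$. A set is \emph{invariant} if it is preserved by $\Ad u$ for every unitary $u\in A$.

\section{Definitions and preliminary lemmas}

In Sections 2--4, $A$ is an infinite dimensional simple unital $C^*$-algebra. We use three standard facts. Every nonzero hereditary subalgebra contains two orthogonal nonzero positive elements. If $f,g\neq0$, then $fAg\ne0$. If $f\ne0$, then there are finitely many $v_l\in fA$ with $\sum_l v_l^*v_l=1$. For such $v_l$ and all $a,b,y\in A$,
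\begin{align}
y&=\sum_l[v_l^*,v_ly]+\sum_l v_lyv_l^*,\label{transport}\\
[ab,y]&=[a,by]+[b,ya].\label{leibniz}
\end{align}

The set $\Av(x)$ is closed under convex combinations with rational coefficients, so its closure is convex. If $y\in\Av(x)$, then $\Av(y)\subset\Av(x)$. The following results are known. The approximation statements pass from one self-adjoint element to tuples by averaging the coordinates one after another.

\begin{thm}\label{known}
Let $x\in A_\sa^n$.
\begin{enumerate}
\item {\rm(\cite[Theorem 1]{Oz}, \cite[Theorem 4.7]{NRS})} If $A$ has a tracial state and all tracial states vanish on $x$, then $0\in\overline{\Av(x)}$.
\item {\rm(\cite{HZ}, \cite{Pop})} If $A$ has no tracial state, then $\Av(x)$ has distance zero from the scalar tuples, and $A=[A,A]$.
\end{enumerate}
\end{thm}

\begin{defn}
We denote by $\E$ the complex linear span of the maps $\Ad u\colon A\to A$, with $u$ unitary.
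\end{defn}

\begin{lem}\label{elementary}
Let $f,g\geq0$ and $fg=0$. If $a\in\her(f)$ and $b\in\her(g)$, then the map $y\mapsto ayb$ belongs to $\E$.
\end{lem}

\begin{proof}
Suppose first that $1+a$ and $1+b$ are unitary. Then so is $1+a+b$, and
\[
\big(\Ad(1+a+b)-\Ad(1+a)-\Ad(1+b)+\mathrm{id}\big)(y)=ayb^*+bya^*.
\]
The right side is real bilinear in $(a,b)$. Every $C^*$-algebra is the real span of the elements $e^{ik}-1$ with $k$ self-adjoint, because this span contains $i\sin k$ and $1-\cos k$. Hence $y\mapsto ayb^*+bya^*$ is in $\E$ for all $a\in\her(f)$ and $b\in\her(g)$. Replacing $a$ by $ia$ separates the two terms.
\end{proof}

The next lemma is in the spirit of Herstein's theory of Lie ideals; compare \cite{MM}.

\begin{lem}\label{lie}
\begin{enumerate}
\item Let $Y\subset A^n$ be an invariant complex subspace containing a tuple $x$ for which $1,x_1,\dots,x_n$ are linearly independent. Then $(fAg)^n\subset Y$ whenever $f,g\geq0$ and $fg=0$.
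\item An invariant subalgebra $R\subset A$, not necessarily closed, which contains a nonscalar element is equal to $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume $f,g\ne0$ and let $Z$ be the linear span of $AfYgA$. Algebraically, $A$ is a simple $A$-bimodule whose endomorphisms are scalars. So if $Z\ne A^n$, there is $0\ne\lambda\in\mathbb C^n$ with $\sum\lambda_jz_j=0$ for all $z\in Z$. Then $w=\sum\lambda_jx_j$ satisfies $fuwu^*g=0$ for all unitaries $u$. Represent $A$ irreducibly on $H$. The unitaries of $A$ are strongly dense in those of $B(H)$, so $\langle w\eta,\xi\rangle=0$ for all orthogonal $\xi,\eta\in H$. Thus $w$ is a scalar, a contradiction. Hence $(fAg)^n=fZg$, which lies in $Y$ by Lemma \ref{elementary}.

(2) By (1), $fAg\subset R$ for orthogonal $f,g\geq0$. Let $P$ be the set of positive elements that are orthogonal to some nonzero positive element. If $f\in P$ is orthogonal to $g\ne0$, then $fAf$ lies in the span of $(fAg)(gAf)$, hence in $R$. If $f,f'\in P$ and $ff'\ne0$, then $fAf'$ lies in the span of $(fAf)(f'Af')$. Therefore $fAf'\subset R$ for all $f,f'\in P$. By functional calculus for a nonscalar self-adjoint element, $1$ is a sum of two elements of $P$. So $R=A$.
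\end{proof}

\begin{lem}\label{excision}
Let $f\geq0$ be nonzero, $w\in A_\sa^n$ and $\varepsilon>0$. There are $\lambda\in\mathbb R^n$ and nonzero positive contractions $e,e_1,e_0\in\her(f)$ such that
\[
ee_1=e_1,\qquad e_1e_0=e_0,\qquad \|e(w-\lambda)e\|<\varepsilon.
\]
\end{lem}

\begin{proof}
Assume $\|f\|=1$, take a pure state $\varphi$ with $\varphi(f)=1$, and let $\lambda=\varphi(w)$. By \cite[Proposition 2.2]{AAP}, there is a net of positive elements $a_\alpha$ of norm one with $\|a_\alpha(y-\varphi(y))a_\alpha\|\to0$ for every $y\in A$. Taking $y=(1-f)^2$ gives $\|fa_\alpha f-a_\alpha\|\to0$. So some $a=fa_\alpha f$ satisfies $\|a\|>1/2$ and $\|a(w-\lambda)a\|<\varepsilon/4$. Put $e=\min(1,2a)$. This is $a$ times a function of $a$ of norm at most $2$, which gives the estimate. For $e_1,e_0$ take suitable continuous functions of $a$ vanishing on $[0,1/2]$.
\end{proof}

Let $\mathcal D=\{[a,b]:a,b\in A,\ \|a\|,\|b\|\leq1\}$.

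\begin{lem}\label{weakam}
There is $\kappa>0$ such that every $h\in[A,A]$ with $\|h\|<\kappa$ is a convex combination, with rational coefficients, of elements of $\mathcal D$.
\end{lem}

\begin{proof}
Every bounded derivation $A\to A^*$ is inner \cite[Corollary 4.2]{Ha}. By the open mapping theorem, there is $K$ such that each derivation of norm at most one is implemented by a functional of norm at most $K$.

Let $\mu$ be the Minkowski seminorm of the convex hull of $\mathcal D$ on $[A,A]$. Given $h$, choose a linear functional $\psi$ on $[A,A]$ with $|\psi|\leq\mu$ and $\psi(h)=\mu(h)$. By \eqref{leibniz}, $a\mapsto\psi([a,\cdot\,])$ is a derivation $A\to A^*$ of norm at most one. Hence $\psi$ agrees on $[A,A]$ with a functional of norm at most $K$, and $\mu(h)\leq K\|h\|$.

If $\|h\|<\kappa:=1/K$, it follows that $h=\sum t_id_i$, a finite sum with $d_i\in\mathcal D$, $t_i>0$ and $\sum t_i<1$. Choose rationals $s_i\geq t_i$ with sum $1$, and note that $(t_i/s_i)d_i\in\mathcal D$.
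\end{proof}

\section{Main theorem}

In the lemmas of this section, $x\in A_\sa^n$ and $1,x_1,\dots,x_n$ are linearly independent. We first find interior points modulo an arbitrarily small hereditary subalgebra.

\begin{lem}\label{open}
For every nonzero $g\geq0$, the set $\Av(x)+\her(g)_\sa^n$ has nonempty interior in $A_\sa^n$.
\end{lem}

\begin{proof}
Fix $j$. Let $R$ consist of those $v\in A$ for which there are finitely many unitary conjugates $x^{(1)},\dots,x^{(k)}$ of $x$ with
\[
\iota_j([v,y])\in\Big\{\sum_{m=1}^k[a_m,x^{(m)}]:a_m\in A\Big\}\quad\text{for all }y\in A.
\]
This is an invariant subspace, and it is an algebra by \eqref{leibniz}. It contains every $v$ for which $\iota_j(v)$ is a linear combination of conjugates of $x$. By Lemma \ref{lie}(1) it contains a nonscalar element, and by Lemma \ref{lie}(2) it is $A$.

Now apply \eqref{transport} in each coordinate, with $v_l\in gA$. We obtain finitely many conjugates $x^{(1)},\dots,x^{(k)}$ such that every element of $A^n$ has the form $\sum_m[a_m,x^{(m)}]+c$ with $c\in\her(g)^n$. Taking real parts shows that the smooth map
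\[
A_\sa^k\times\her(g)^n_\sa\to A^n_\sa,\qquad (b,c)\mapsto\frac1k\sum_{m=1}^k e^{ib_m}x^{(m)}e^{-ib_m}+c,
\]
has surjective derivative at $0$. By Graves' theorem \cite{Gr}, its range contains a neighborhood of its value at $0$.
\end{proof}

Away from $g$ this gives exact control. We use it to insert any prescribed element into an average of $x$.

\begin{lem}\label{plant}
There is a nonzero hereditary subalgebra $C_0\subset A$ with the following property. For every $h\in(C_0)^n_\sa$ there are $t>0$ and $z\in A^n_\sa$ such that $z$ commutes with $C_0$ and $z+th\in\Av(x)$.
\end{lem}

\begin{proof}
Take orthogonal nonzero $f,g\geq0$. Let $O$ be the interior of $\Av(x)+\her(g)_\sa^n$, and let $w\in O$. Apply Lemma \ref{excision} with $\varepsilon$ so small that $w'=w-e(w-\lambda)e$ belongs to $O$. Put $C_0=\her(e_0)$.

Given $h$, there are $t>0$ and $c\in\her(g)_\sa^n$ with $w'+c+th\in\Av(x)$. The tuple $y=w'+c-\lambda$ satisfies $e_1ye_1=0$. Let $u=e^{i\pi e_1}$. For $a\in C_0$ we have $au=ua=-a$. Also $ay(u^*-1)=0$, because $a=ae_1$ and $u^*-1\in\her(e_1)$. Hence $a(y+uyu^*)=0$. So $z=\lambda+\frac12(y+uyu^*)$ satisfies $az=\lambda a=za$ for all $a\in C_0$. Since $uhu^*=h$, the tuple $z+th$ is the average of $\lambda+y+th\in\Av(x)$ and its conjugate by $u$.
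\end{proof}

Fix a coordinate $j$ for the next definition and the next two lemmas.

\begin{defn}
A set $D\subset A$ is \emph{admissible} if there are $z\in A^n_\sa$ and $\varepsilon>0$ such that
\[
z+\iota_j(\re(\zeta d))\in\Av(x)\quad\text{for all }d\in D\text{ and }\zeta\in\mathbb C,\ |\zeta|\leq\varepsilon.
\]
\end{defn}

Subsets, scalar multiples, adjoints and unitary conjugates of admissible sets are admissible. So is the sum of two admissible sets, as one sees by taking midpoints. Consequently $\Phi(D)$ is admissible whenever $D$ is admissible and $\Phi\in\E$.

\begin{lem}\label{local}
There is a nonzero hereditary subalgebra $C_1\subset A$ such that $\{[a,b]:a,b\in C_1,\ \|a\|,\|b\|\leq1\}$ is admissible.
\end{lem}

\begin{proof}
Choose $s\in C_0$ with $s^2=0$ and $\|s\|=1$, and let $s=w|s|$ be its polar decomposition in $A^{**}$. Take continuous $\theta_1,\theta_2,\theta_3\colon[0,1]\to[0,1]$ fixing $0$ and $1$, with $\theta_1\theta_2=\theta_2$ and $\theta_2\theta_3=\theta_3$. Put
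\[
p=\theta_1(|s|),\quad v=w\theta_2(|s|)\in C_0,\quad C_1=\her(\theta_3(|s|)),\quad h=v+v^*.
\]
Then $vp=v$, $pv=0$, $v^2=0$ and $C_1v=0$, and $v^*v$ acts as a unit on $C_1$.

Let $K$ be the set of averages of conjugates of $h$ by unitaries in $1+C_0$. Lemma \ref{plant}, applied to $\iota_j(h)$, gives $z$ and $t>0$. These unitaries commute with $z$, so
\begin{equation}\label{K}
z+t\,\iota_j(K)\subset\Av(x).
\end{equation}
Moreover $K=-K$, because $e^{i\pi p}he^{-i\pi p}=-h$.

Let $k\in C_1$ be a self-adjoint contraction and let $u_\pm=(1-k^2)^{1/2}\pm ik\in1+C_1$. Since $u_\pm^*v=v$,
\[
\tfrac12(u_+^*hu_+-u_-^*hu_-)=ivk-ikv^*\in K.
\]
For $c\in C_1$ we have $hc=vc$ and $hvc=c$. So $W=e^{i\pi h/4}$ satisfies $Wc=(1+iv)c/\sqrt2$ and $Wvc=(v+i)c/\sqrt2$, and therefore
\[
W(ivk-ikv^*)W^*=vkv^*-k\in K.
\]
A unitary $u\in1+C_1$ commutes with $vkv^*$. Averaging $vkv^*-k$ and $u(k-vkv^*)u^*$ gives $\frac12(uku^*-k)\in K$. Let $D_1$ be the set of all these elements $uku^*-k$. It consists of self-adjoint elements and is stable under multiplication by $[-1,1]$, so it is admissible by \eqref{K}.

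For a contraction $b\in C_1$ we have $[u,b]=u(bu)u^*-bu\in D_1+iD_1$. Finally, the real and imaginary parts of a contraction $a\in C_1$ have the form $(u_+-u_-)/2i$. Hence all $[a,b]$ lie in one fixed finite sum of scalar multiples of $D_1$.
\end{proof}

\begin{lem}\label{global}
The set $\mathcal D$ is admissible.
\end{lem}

\begin{proof}
In this proof $y$ ranges over the unit ball of $A$. Let $R$ be the set of $v\in A$ for which $\{[v,y]\}_y$ is admissible. By \eqref{leibniz}, $R$ is an invariant subalgebra.

Choose nonzero positive contractions $f,g,p\in C_1$ with $pf=f$ and $pg=0$. Since $f^2yg=[f,fyg]$, the set $\{f^2yg\}_y$ is admissible by Lemma \ref{local}. Write $1=\sum_la_lf^3a_l'=\sum_mb_m'g^2b_m$, with finite sums. Then
\[
fy(1-p)=\sum_{l,m}(fa_lf)\,\big(f^2a_l'yb_m'g\big)\,\big(gb_m(1-p)\big).
\]
The outer factors lie in the orthogonal algebras $\her(f)$ and $\her(1-p)$. By Lemma \ref{elementary}, $\{fy(1-p)\}_y$ is admissible, and so is its adjoint. The identity
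\[
[f,y]=[f,pyp]+fy(1-p)-(1-p)yf
\]
now shows that $f\in R$. As $f$ is not a scalar, $R=A$ by Lemma \ref{lie}.

Take finitely many $v_l\in fA$ with $\sum v_l^*v_l=1$. For contractions $a,b\in A$, \eqref{transport} gives
\[
[a,b]=\sum_l\big[v_l^*,v_l[a,b]\big]+\sum_{l,m}[v_lav_m^*,v_mbv_l^*].
\]
As $a$ and $b$ vary, each term of the first sum stays in an admissible set because $v_l^*\in R$. Each term of the second does so by Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(3) By Lemmas \ref{global} and \ref{weakam}, for each $j$ there are $z^{(j)}$ and $\rho_j>0$ with $z^{(j)}+\iota_j(h)\in\Av(x)$ for all $h\in[A,A]_\sa$ of norm less than $\rho_j$. Take $z=\frac1n\sum_jz^{(j)}$ and $\rho=\frac1n\min_j\rho_j$.

The same radius works at every $z'\in\Av(z)$. Indeed, if $z'=\frac1k\sum u_izu_i^*$, $h\in[A,A]^n_\sa$ and $\|h\|<\rho$, then
\begin{equation}\label{ball}
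z'+h=\frac1k\sum_{i=1}^ku_i(z+u_i^*hu_i)u_i^*\in\Av(x).
\end{equation}

(1) Necessity is clear. For sufficiency, assume $x\neq0$ and replace $x$ by a maximal linearly independent family among the real and imaginary parts of its coordinates. A tracial state vanishes on this family, so (3) applies, and $z\in[A,A]^n$. By Theorem \ref{known}(1), $\Av(z)$ contains tuples $z'$ of arbitrarily small norm. Thus \eqref{ball} yields
\begin{equation}\label{ballzero}
\{h\in[A,A]^n_\sa:\|h\|<\rho\}\subset\Av(x).
\end{equation}
In particular $0\in\Av(x)$.

(2) As before, now working modulo scalars, we may assume that (3) applies. By Theorem \ref{known}(2), there are $z'\in\Av(z)$ and $\lambda\in\mathbb R^n$ with $\|\lambda-z'\|<\rho$, and $\lambda-z'\in[A,A]^n$. Apply \eqref{ball}.
\end{proof}

\section{The uniform Dixmier property}

In the lemmas of this section, $A$ has a tracial state $\tau$ and the uniform Dixmier property. In our setting this means that for each $\varepsilon>0$ there is $m(\varepsilon)$ such that every $a\in A_\sa$ admits unitaries $u_i$ with
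\begin{equation}\label{U}
\Big\|\frac1{m(\varepsilon)}\sum_{i=1}^{m(\varepsilon)}u_i^*au_i-\tau(a)1\Big\|\leq\varepsilon\|a\|.
\end{equation}
The trace is then unique, and we regard $A$ as a subalgebra of the ${\rm II}_1$ factor $M=\pi_\tau(A)''$. The \emph{rank} $r(a)$ of $a\in A$ is the trace of the support projection of $|a|$ in $M$. It is subadditive.

Following Fack \cite{Fa}, we expand an element of trace zero in a series of commutators and then regroup the series into a finite sum. The room needed for regrouping usually comes from a comparison hypothesis. Here we obtain it from \eqref{U}. Put $m=m(1/4)$ and $\delta=1/(4m)$. For $F\in M_m(A)$ let $\Tr F=\sum_iF_{ii}\in A$.

\begin{lem}\label{room}
Let $F\in M_m(A)$ be a positive contraction with $\tau(\Tr F)<\delta$. There is a column $V\in M_{m,1}(A)$ such that $V^*V=1$, and $V^*y=0$ for every column $y$ with $Fy=y$.
\end{lem}

\begin{proof}
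Let $s=\Tr F$. Then $F\leq m\operatorname{diag}(F_{11},\dots,F_{mm})\leq ms\otimes1_m$. The element $a=(1-2ms)_+^{1/2}$ satisfies $\tau(a^2)\geq1/2$ and $a(1-ms)a\geq a^2/2$. By \eqref{U} there are unitaries $u_1,\dots,u_m$ with $\sum u_i^*a^2u_i\geq m/4$. The column $W=(au_i)_i$ therefore satisfies $W^*(1-F)W\geq m/8$. Take
\[
V=(1-F)^{1/2}W\big(W^*(1-F)W\big)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{embed}
Let $e_1,e_2,\dots\in A$ be positive contractions with $\sum\tau(e_j)<\delta/2$. There are mutually orthogonal positive contractions $f_j\in M_m(A)$ and contractions $v_j\in M_{m,1}(A)$ such that $f_jv_j=v_j$, and $cv_j^*v_j=c$ whenever $c\in A$ and $ce_j=c$.
\end{lem}

\begin{proof}
Fix $1/2=s_1<s_2<\dots<2/3$. We construct columns $V_j$ with $V_j^*V_j=1$ and
\[
V_j^*V_i(e_i-s_j)_+=0\qquad(i<j).
\]
Let $V_1$ be any isometric column. Given $V_1,\dots,V_j$, let $\phi\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,s_j]$ and to $1$ on $[s_{j+1},1]$. The summands of $F=\sum_{i\leq j}V_i\phi(e_i)V_i^*$ are mutually orthogonal. So $F$ is a positive contraction which fixes each column $V_i(e_i-s_{j+1})_+$. Also $\tau(\Tr F)\leq2\sum\tau(e_i)<\delta$. Lemma \ref{room} provides $V_{j+1}$.

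Choose continuous $\alpha,\beta\colon[0,1]\to[0,1]$ with $\alpha=0$ on $[0,2/3]$, $\alpha\beta=\beta$ and $\beta(1)=1$. Put $f_j=V_j\alpha(e_j)V_j^*$ and $v_j=V_j\beta(e_j)$.
\end{proof}

\begin{lem}\label{pack}
Suppose that $\sum_kr(a_k)<\infty$ and $\|a_k\|\|b_k\|\leq Cq^k$ for some $C>0$ and $0<q<1$. Then $\sum_{k=1}^\infty[a_k,b_k]\in[A,A]$.
\end{lem}

\begin{proof}
Discard zero terms and normalize so that $\|a_k\|=1$. Let $(\theta_l)_{l\geq0}$ be a continuous partition of unity on $(0,1]$ with $\theta_l$ supported in $[2^{-l-1},2^{-l+1}]$. Let $0\leq\psi_l\leq1$ be continuous and supported in $[2^{-l-2},2^{-l+2}]$, with $\psi_l\theta_l=\theta_l$. Put $a_{kl}=a_k\theta_l(|a_k|)$ and $e_{kl}=\psi_l(|a_k|)$. Then
\[
a_k=\sum_la_{kl},\quad\|a_{kl}\|\leq2^{1-l},\quad a_{kl}e_{kl}=a_{kl},\quad\sum_l\tau(e_{kl})\leq4r(a_k).
\]
List the nonzero terms $[a_{kl},b_k]$ in order of increasing $k+l$, rescale their two entries to have equal norms, and drop finitely many of them. After renaming, we are reduced to a series $\sum_j[a_j,b_j]$ with
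\[
\|a_j\|=\|b_j\|>0,\quad\sum_jj\|a_j\|<\infty,\quad a_je_j=a_j,\quad\sum_j\tau(e_j)<\delta/2.
\]

Let $f_j,v_j$ be given by Lemma \ref{embed}. We claim that if $c_je_j=c_j$ and $\sum j(\|c_j\|+\|d_j\|)<\infty$, then
\begin{equation}\label{cong}
\sum_jc_jd_j\equiv\sum_j\Tr(v_jd_jc_jv_j^*)\pmod{[A,A]}.
\end{equation}
Indeed, the row $P=\sum c_jv_j^*$ and the column $Q=\sum v_jd_j$ satisfy $\sum c_jd_j=PQ\equiv\Tr(QP)$. Moreover,
\[
QP-\sum_jv_jd_jc_jv_j^*=\Big[\sum_j\frac{f_j}j,\ \sum_{i\ne j}\frac{ij}{j-i}\,v_id_ic_jv_j^*\Big],
\]
where all series converge in norm. Since $\Tr$ maps commutators into $[A,A]$, the claim follows.

Apply \eqref{cong} to $(c_j,d_j)=(a_j,b_j)$ and to $(c_j,d_j)=(b_ja_j/\|a_j\|,\|a_j\|1)$. The right sides coincide, so $\sum a_jb_j\equiv\sum b_ja_j$.
\end{proof}

The next two lemmas reduce the rank and the norm, respectively. In both proofs $h\ne0$, $p\in M$ is the support of $h$, and $B=\her(|h|)$. Note that $B$ is strongly dense in $pMp$.

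\begin{lem}\label{rank}
Every $h\in A_\sa$ can be written as $h=[a_1,b_1]+[a_2,b_2]+h'$, where $r(a_i)\leq r(h)$, $\|a_i\|\|b_i\|\leq\|h\|$, and $h'$ is self-adjoint with $\|h'\|\leq2\|h\|$ and $r(h')\leq\frac34r(h)$.
\end{lem}

\begin{proof}
Choose a partial isometry $s\in pMp$ with $s^2=0$ and $s^*s+ss^*=p$. By Kaplansky's theorem, approximate $s^*s-ss^*$ by a self-adjoint contraction $k\in B$ and $s$ by a contraction $c\in B$. Then $y=k_-ck_+$ is a contraction with $y^2=0$ which is close to $s$ in $2$-norm. So we may arrange $r(y)>\tau(p)/4$. For small $\eta>0$, the contraction $v=y\max(|y|,\eta)^{-1}\in B$ has $v^2=0$, and the spectral projection $q$ of $v^*v$ for $\{1\}$ has trace greater than $\tau(p)/4$.

Put $w=(1-v^*v)^{1/2}$ and $h'=whw+vhv^*\in B$. Then
\[
h=[w-1,wh]+[v^*,vh]+h',
\]
and $w-1,v^*\in B$. Since $q\leq p$ and $qw=qv=0$, we have $r(h')\leq\tau(p-q)$.
\end{proof}

\begin{lem}\label{norm}
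There is $L$ such that every $h\in A_\sa$ with $\tau(h)=0$ can be written as $h=\sum_{i=1}^L[a_i,b_i]+h'$, where $r(a_i)\leq r(h)$, $\|a_i\|\|b_i\|\leq\|h\|$, and $h'$ is self-adjoint with $\|h'\|\leq\|h\|/32$ and $r(h')\leq2r(h)$.
\end{lem}

\begin{proof}
Assume $\|h\|=1$ and let $k=160$. Split $p$ into $k$ equivalent projections $p_i\in M$ which commute with $h$ and satisfy $t_{i-1}p_i\leq hp_i\leq t_ip_i$, where $-1\leq t_0\leq\dots\leq t_k\leq1$. Average $h$ over the powers of a unitary of order $k$ in $pMp$ that permutes the $p_i$ cyclically. The result $g_0$ has trace zero, and its spectrum in $pMp$ lies in an interval of length $2/k$. Thus $\|g_0\|\leq2/k$.

By Kaplansky's theorem, applied to logarithms of these unitaries, there are unitaries $u_1,\dots,u_k\in1+B$ for which $g=\frac1k\sum u_ihu_i^*\in B$ is as close to $g_0$ in $2$-norm as we wish. Write $g=g_1+g_2$, where $g_1$ is the truncation of $g$ to $[-3/k,3/k]$. The support $q$ of $g_2$ satisfies $\|(g-g_0)q\|_2\geq\|q\|_2/k$. Hence, with $m'=m(1/k)$, we may arrange
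\[
r(g_2)\leq\min\{1/k,\ r(h)/m'\}.
\]
Then $|\tau(g_2)|\leq1/k$. By \eqref{U}, some average $g_3=\frac1{m'}\sum_{i=1}^{m'}w_ig_2w_i^*$ of unitary conjugates has norm at most $2/k$. Put $h'=g_1+g_3$. Then $\|h'\|\leq5/k=1/32$, $r(h')\leq2r(h)$, and
\[
h-h'=\frac1k\sum_{i=1}^k[hu_i^*,u_i]+\frac1{m'}\sum_{i=1}^{m'}[g_2w_i^*,w_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
(1)$\Rightarrow$(2). Let $h_0$ be self-adjoint with trace zero. Given $h_k$, apply Lemma \ref{norm} once and then Lemma \ref{rank} four times. Since $2(3/4)^4<2/3$, the self-adjoint remainder $h_{k+1}$ satisfies
\[
\tau(h_{k+1})=0,\qquad\|h_{k+1}\|\leq\tfrac12\|h_k\|,\qquad r(h_{k+1})\leq\tfrac23r(h_k).
\]
The difference $h_k-h_{k+1}$ is a sum of $L+8$ commutators $[a,b]$ with $r(a)\leq2r(h_k)$ and $\|a\|\|b\|\leq\|h_k\|$. Lemma \ref{pack} applies to $h_0=\sum_k(h_k-h_{k+1})$.

(2)$\Rightarrow$(4). Subtracting scalars, assume $\tau(x)=0$ and $x\ne0$. Real linear relations among the real and imaginary parts of the $x_j$ persist in $\overline{\Av(x)}$. So we may also assume that the $x_j$ are self-adjoint and linearly independent. By \eqref{ballzero}, $\Av(x)$ contains a ball about $0$ in $(\ker\tau)^n_\sa$. Choose a rational $t\in(s,1)$. Since $\overline{\Av(x)}$ is convex and contains $0$, there is $y'\in\Av(x)$ so close to $(s/t)y$ that $h=(sy-ty')/(1-t)$ lies in this ball. Then $sy=ty'+(1-t)h\in\Av(x)$.

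The implications (4)$\Rightarrow$(3)$\Rightarrow$(2) are immediate.
\end{proof}

\section{Exact paving over subfactors of finite index}

In this section $N\subset M$ are ${\rm II}_1$ factors with trace $\tau$ and index $d<\infty$, and $E=E_{N'\cap M}$. Note that $E(by)=E(yb)$ for $b\in N$ and $y\in M$. For a nonzero projection $q\in N$, the inclusion $qNq\subset qMq$ has index $d$ and relative commutant $(N'\cap M)q$. So for $y\in qMq$ the condition $E(y)=0$ has the same meaning in the corner as in $M$.

We use Popa's approximate paving theorem.

\begin{thm}[\cite{P2}]\label{popa}
For every finite $F\subset M$ and $\varepsilon>0$, there is a partition of unity $(p_i)$ in $N$, with at most $\lceil16\varepsilon^{-2}\rceil\lceil4d\varepsilon^{-2}\rceil$ members, such that $\|\sum_ip_iyp_i-E(y)\|\leq\varepsilon\|y-E(y)\|$ for all $y\in F$.
\end{thm}

For a partition with $k$ members, $\sum_lp_lyp_l$ is the average of the conjugates of $y$ by the $k$ powers of $\sum_le^{2\pi il/k}p_l$.

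For $y\in M^n$, let $\sigma(y)$ be the smallest projection $e\in N$ with $ey=y$. If $f\in M$ is a projection, the support of $E_N(f)$ has trace at most $d\tau(f)$ \cite[Lemma 1.4]{P2}. Applying this to the range projections of the coordinates of $yq$ gives
\begin{equation}\label{support}
\tau(\sigma(yq))\leq nd\,\tau(q)\quad\text{for every projection }q\in N.
\end{equation}

The first lemma uses the method of Fack and de la Harpe \cite{FH}. A version for corners of the basic construction appears in \cite[Lemma 4.8]{BB}.

\begin{lem}\label{fack}
For each $\varepsilon>0$ there is $K=K(d,\varepsilon)$ with the following property. Let $X\subset M^n$ be a norm closed self-adjoint $N$-subbimodule. If $y\in X_\sa$, $\|y\|\leq1$ and $E(y)=0$, then
\[
y=\sum_{j=1}^K(u_jy_ju_j^*-y_j)
\]
with unitaries $u_j\in N$ and tuples $y_j\in X_\sa$ of norm at most $\varepsilon$.
\end{lem}

\begin{proof}
Let $f_0=1$ and let $f_1,f_2,\dots\in N$ be orthogonal projections with $\tau(f_k)=2^{-k}$. Starting from $z_0=y$, we define $z_k\in f_kX_\sa f_k$ with $E(z_k)=0$ and $\|z_k\|\leq2^{-k}$. Split $f_k=g_1+g_2$ into two equivalent projections of $N$, and replace $z_k$ by $g_1z_kg_1+g_2z_kg_2$. Conjugate each summand into the corner of $f_{k+1}$, and add the results. This at most doubles the norm. Then pave in that corner, using Theorem \ref{popa} with tolerance $1/4$, to obtain $z_{k+1}$.

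Thus $z_k-z_{k+1}$ is a sum of $K_0(d)$ terms $uwu^*-w$. Here $w\in X_\sa$ has norm at most $2^{1-k}$ and is supported under $f_k\vee f_{k+1}$, and $u$ is a unitary of the corresponding corner of $N$. These corners are mutually orthogonal for odd $k$, and also for even $k\geq2$. Forming direct sums within each of the two classes, and keeping $k=0$ separate, we write $y=\sum_k(z_k-z_{k+1})$ with $3K_0(d)$ terms for which $\|w\|\leq2$. Split each term into $\lceil2/\varepsilon\rceil$ equal parts.
\end{proof}

Now let $0\ne x\in M^n_\sa$ satisfy $\|x\|\leq1$ and $E(x)=0$. Let $X$ be the intersection of $M^n$ with the closed span of $NxN$ in $L^2(M)^n$. It is a norm closed self-adjoint $N$-subbimodule. We call a projection $p\in N$ \emph{null} if $pxp=0$.

\begin{lem}\label{universal}
There are a nonzero projection $p\in N$ and constants $C,\varepsilon>0$ such that
\begin{enumerate}
\item every $y\in pX$ equals $pxb$ for some $b\in N$ with $\|b\|\leq C\|y\|$;
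\item every $y\in pX_\sa p$ with $\|y\|<\varepsilon$ equals $pu^*xup$ for some unitary $u\in N$.
\end{enumerate}
In particular, there is a nonzero null projection.
\end{lem}

\begin{proof}
Let $M_1=\langle M,e_N\rangle$ be the basic construction and let $Q=M_n(M_1)$. By \cite{PP}, $M^n$ is a finitely generated projective right Hilbert $N$-module with inner product $\langle y,z\rangle=\sum_jE_N(y_j^*z_j)$, and $Q$ is its algebra of adjointable operators. The inclusion $N\subset Q$ has finite index, so $N'\cap Q$ is finite dimensional. The projection $P$ onto the closed span of $NxN$ belongs to $N'\cap Q$, and $X=PM^n$.

Let $\theta\in PQP$ be the positive operator $z\mapsto x\langle x,z\rangle$, and let $\theta_0=E_{N'\cap Q}(\theta)$. For a projection $R\in N'\cap Q$,
\[
R\theta_0R=0\iff R\theta R=0\iff Rx=0\iff RP=0.
\]
Hence $\theta_0$ has support $P$, and $\theta_0\geq2cP$ for some $c>0$. Put $C=n/c$. Choose $\rho>0$ with $2(e^{2\rho}-1)\leq1/(4C)$, and put $\varepsilon=\rho/(4C)$. Let $0<\eta<\min\{c,\varepsilon,1/(4C)\}$.

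The elements $x_j\otimes1_n$ have zero expectation onto $N'\cap Q$, because they can be averaged approximately to zero by unitaries of $N$. So Theorem \ref{popa}, applied to $N\subset Q$, gives a nonzero projection $p\in N$ with
\[
\|pxp\|\leq\eta,\qquad\|p\theta p-\theta_0p\|\leq\eta.
\]
Then $p\theta p\geq c\,pP$. For $y\in pX$ let $z=(p\theta p)^{-1}y$, the inverse being taken in the corner of $pP$. Then $y=px\langle x,z\rangle$. The Hilbert module norm is at most $\sqrt n$ times the operator norm, so $\|\langle x,z\rangle\|\leq C\|y\|$. This proves (1).

For skew-adjoint $k\in N$, put $\Phi(k)=pe^{-k}xe^kp$ and $\Lambda(k)=p[x,k]p$. Both maps take values in $pX_\sa p$. By the exponential series and the choice of $\rho$, the map $\Phi-\Lambda$ has Lipschitz constant at most $1/(4C)$ on $\{\|k\|\leq\rho\}$. Given $w\in pX_\sa p$, use (1) to write $w=pxb$ with $b=bp$, and let $S(w)$ be the skew-adjoint part of $(1-p)b$. Then $\Lambda(S(w))=w-\re(pxpb)$, so
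\[
\|S(w)\|\leq C\|w\|,\qquad\|\Lambda(S(w))-w\|\leq\|w\|/4.
\]
For $y$ as in (2), define $k_0=0$, $w_i=y-\Phi(k_i)$ and $k_{i+1}=k_i+S(w_i)$. We have $\|w_0\|<\rho/(2C)$. By induction, $\|k_i\|\leq2C\|w_0\|<\rho$ and $\|w_{i+1}\|\leq\|w_i\|/2$. So $k_i$ converges to some $k$ with $\Phi(k)=y$. This proves (2). For $y=0$, the projection $upu^*$ is null.
\end{proof}

Null projections can be removed one after another, but this process need not stop. We therefore set aside two null projections in advance and use them to absorb the remainder.

\begin{lem}\label{absorb}
There are $\gamma>0$ and a projection $p\in N$, equal to a sum of two orthogonal null projections, with the following property. If $q\leq1-p$ is a projection in $N$ with $\tau(q)<\gamma$ and $E(qxq)=0$, then $p+q$ is a finite sum of orthogonal null projections.
\end{lem}

\begin{proof}
Let $p$ be as in Lemma \ref{universal}. Choose a nonzero projection $a\leq p$ in $N$ with $(1+nd)\tau(a)\leq\tau(p)$, and let $a'=p-a$. By \eqref{support}, there is a partial isometry $v\in N$ with $vv^*=\sigma(xa)$ and $v^*v\leq a'$. Then $\xi=axv\in aXa'$ satisfies $\xi v^*=ax$. By Lemma \ref{universal}(1), every $y\in aX$ equals $\xi b$ for some $b\in a'N$ with $\|b\|\leq C\|y\|$.

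By Lemma \ref{universal}(2), $pu^*xup=t(\xi+\xi^*)$ for some unitary $u\in N$ and some $t>0$. Replacing $x$ by $u^*xu$ changes neither $X$ nor the validity of the lemma. So we may assume that $a$ and $a'$ are null and that, with $C'=C/t$,
\begin{equation}\label{onto}
\text{every $y\in aX$ equals $axb$ with $b\in a'N$ and $\|b\|\leq C'\|y\|$.}
\end{equation}

Let $K=K(d,1/C')$, and let $q\ne0$ be as in the statement. Lemma \ref{fack}, applied in the corner of $q$, gives
\[
qxq=\sum_{j=1}^K(u_jy_ju_j^*-y_j)
\]
with unitaries $u_j\in qNq$ and $y_j\in qX_\sa q$ of norm at most $1/C'$. By \eqref{support}, the choices below are possible once $\gamma$ is small enough in terms of $n,d,K,\tau(a)$ and $\tau(a')$.

Put $f=\sigma(a'xq)\leq a'$. Choose partial isometries $r_1,\dots,r_K\in N$ with initial projection $q$ and orthogonal ranges, such that $e=\sum r_jr_j^*\leq a$ is orthogonal to $\sigma(axq)$ and $\sigma(axf)$. Then $exq=exf=0$, and hence $g=\sigma(a'xe)\leq a'-f$. Choose a partial isometry $w\in N$ with $w^*w=e$ and $ww^*\leq a'-f-g$.

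By \eqref{onto}, there is a contraction $b\in a'Ne$ with $exb=\sum_jr_jy_jr_j^*$. Set
\[
s=gb+w(e-b^*gb)^{1/2},\qquad s_j=sr_j.
\]
Then $s^*s=e$ and $ss^*\leq a'-f$. Since $exa'=exg$, we have $exs=exb$. Therefore, for all $i,j$,
\[
qxr_j=qxs_j=0,\qquad r_i^*xr_j=s_i^*xs_j=0,\qquad r_i^*xs_j=\delta_{ij}y_j.
\]

Consider the partial isometries
\[
w_0=q,\qquad w_{2j-1}=\frac{r_j+s_j}{\sqrt2},\qquad w_{2j}=\frac{(r_j-s_j)u_j^*}{\sqrt2}\qquad(1\leq j\leq K).
\]
They have initial projection $q$ and orthogonal ranges with sum $q+e+ss^*$. Moreover $w_l^*xw_{l'}=0$ for $l\ne l'$, and
\[
\sum_{l=0}^{2K}w_l^*xw_l=qxq+\sum_{j=1}^K(y_j-u_jy_ju_j^*)=0.
\]
Let $\omega$ be a primitive $(2K+1)$-th root of unity, and put $W_k=(2K+1)^{-1/2}\sum_l\omega^{kl}w_l$ for $0\leq k\leq2K$. Then $W_k^*xW_k=0$. So the $W_kW_k^*$ are orthogonal null projections with sum $q+e+ss^*$. Together with the null projections $a-e$ and $a'-ss^*$, they partition $p+q$.
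\end{proof}

\begin{proof}[Proof of Theorem \ref{subfactor}]
(1) Subtracting $E(x_j)$, taking real and imaginary parts and scaling, we may assume that $x$ is as above. Let $p$ and $\gamma$ be given by Lemma \ref{absorb}. Take a maximal orthogonal family $(e_i)$ of nonzero null projections under $1-p$, and let $f=1-p-\sum e_i$.

Every null projection $e$ satisfies $E(ex)=E(exe)=0$. Since $E$ is normal, $E(fxf)=E(fx)=0$. If $f\ne0$, then either $f$ is null or Lemma \ref{universal}, applied in the corner of $f$, gives a nonzero null subprojection of $f$. Both contradict maximality, so $f=0$.

Hence, after removing finitely many $e_i$ from $1-p$, we are left with a projection $q$ with $\tau(q)<\gamma$ and $E(qxq)=0$. Lemma \ref{absorb} completes the finite partition.

(2) Take $u=\sum_le^{2\pi il/k}p_l$.

(3) Take $a=\sum_llp_l$ and $y_j=\sum_{l\ne l'}(l-l')^{-1}p_lx_jp_{l'}$.
\end{proof}

\begin{thebibliography}{99}

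\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{ART} R. Archbold, L. Robert and A. Tikuisis, \emph{The Dixmier property and tracial states for $C^*$-algebras}, J. Funct. Anal. 273 (2017), 2655--2718.

\bibitem{BB} K. C. Bakshi and B. V. R. Bhat, \emph{Two-sided Pimsner--Popa bases, extremality and index}, arXiv:2612.48213.

\bibitem{CFY} X. Cao, J. Fang and Z. Yao, \emph{On finite sums of projections and Dixmier's averaging theorem for type ${\rm II}_1$ factors}, arXiv:2012.00440.

\bibitem{CM} L. Cui and M. Ma, \emph{Single commutators in $C^*$-algebras}, arXiv:2609.14585.

\bibitem{Dix} J. Dixmier, \emph{Les anneaux d'op\'erateurs de classe finie}, Ann. Sci. \'Ecole Norm. Sup. 66 (1949), 209--261.

\bibitem{Fa} T. Fack, \emph{Finite sums of commutators in $C^*$-algebras}, Ann. Inst. Fourier 32 (1982), 129--137.

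\bibitem{FH} T. Fack and P. de la Harpe, \emph{Sommes de commutateurs dans les alg\`ebres de von Neumann finies continues}, Ann. Inst. Fourier 30 (1980), 49--73.

\bibitem{Gr} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.

\bibitem{Ha} U. Haagerup, \emph{All nuclear $C^*$-algebras are amenable}, Invent. Math. 74 (1983), 305--319.

\bibitem{HZ} U. Haagerup and L. Zsid\'o, \emph{Sur la propri\'et\'e de Dixmier pour les $C^*$-alg\`ebres}, C. R. Acad. Sci. Paris 298 (1984), 173--176.

\bibitem{MM} L. W. Marcoux and G. J. Murphy, \emph{Unitarily-invariant linear spaces in $C^*$-algebras}, Proc. Amer. Math. Soc. 126 (1998), 3597--3605.

\bibitem{NR} P. W. Ng and L. Robert, \emph{Sums of commutators in pure $C^*$-algebras}, M\"unster J. Math. 9 (2016), 121--154.

\bibitem{NRS} P. W. Ng, L. Robert and P. Skoufranis, \emph{Majorization in $C^*$-algebras}, Trans. Amer. Math. Soc. 370 (2018), 5725--5759.

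\bibitem{Oz} N. Ozawa, \emph{Dixmier approximation and symmetric amenability for $C^*$-algebras}, J. Math. Sci. Univ. Tokyo 20 (2013), 349--374.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Pop} C. Pop, \emph{Finite sums of commutators}, Proc. Amer. Math. Soc. 130 (2002), 3039--3041.

\bibitem{P1} S. Popa, \emph{The relative Dixmier property for inclusions of von Neumann algebras of finite index}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 743--767.

\bibitem{P2} S. Popa, \emph{On the paving size of a subfactor}, arXiv:2210.04396.

\bibitem{Ro} L. Robert, \emph{Nuclear dimension and sums of commutators}, Indiana Univ. Math. J. 64 (2015), 559--576.

\bibitem{WFY} S. Wen, J. Fang and Z. Yao, \emph{On Dixmier's averaging theorem for operators in type ${\rm II}_1$ factors}, arXiv:2303.10602.

\end{thebibliography}

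\end{document}
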